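\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\title[Bounded wall fluctuations]{Bounded wall fluctuations for a kinematic model of attached eddies}
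\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the fluctuations, at high Reynolds number $R$, of a passive scalar in a channel stirred by a white-in-time version of Townsend's attached eddies and a Kolmogorov cascade. In wall units, the variance of the wall flux and the variance of the scalar at any fixed height converge to finite limits, with a defect of exact order $1/\log R$. Hence, in this model, neither the logarithmic growth predicted by superposing eddies nor a power-law defect is correct. Across the logarithmic layer the fluctuations converge to a Brownian bridge in the variable $\log y/\log R$. No smallness is assumed. The proof rests on a Lyapunov function for the motion of two particles, adapted to the covariance of the eddies.
\end{abstract}
\maketitle

\section{Introduction}

Near a solid wall the mean velocity and the mean temperature of a turbulent flow, measured in wall units, approach limiting profiles as the Reynolds number $R$ grows. Whether their fluctuations do the same is an old and disputed question. Townsend's attached-eddy hypothesis \cite{Townsend,PHC} adds up the effects of a self-similar hierarchy of eddies. It gives a variance proportional to $\log(R/y)$ at height $y$, and so a near-wall variance growing like $\log R$; see \cite{MBH} for the velocity and \cite{Mouri} for a passive scalar. Chen and Sreenivasan \cite{CS,CS2} argue instead for a finite limit approached like $R^{-1/4}$. Monkewitz and Nagib \cite{MN} and Hwang \cite{Hwang} propose a finite limit approached like $1/\log R$. The review \cite{Jimenez} explains why the available data cannot separate these three laws.

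The mechanism found below has heuristic precedents. Bradshaw \cite{Bradshaw}, Jim\'enez \cite{Jimenez} and Tong \cite{Tong} describe the footprint of a large eddy as an internal turbulent boundary layer. From this Jim\'enez still obtains logarithmic growth. Tong, whose picture is the closest to ours, argues for a finite variance near the wall and an unbounded peak farther out. For white-in-time velocities between two walls, Flandoli, Lange and Nobili \cite{FLN} prove formulas and bounds for the mean flux. Porporato \cite{Porporato} derives the mean logarithmic profile from a hierarchy of attached jumps, and Lebedev and Turitsyn \cite{LT} study scalar moments inside the viscous sublayer. We know of no earlier theorem on the variance in the presence of a logarithmic layer.

This paper decides between the three laws for a passive scalar in an attached-eddy field which is white in time, as in Kraichnan's model \cite{Kraichnan}. The third law holds, whatever the shape and the strength of the eddies. The model is kinematic, and we make no claim about the deterministic Navier--Stokes equations.

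\subsection{The kinematic model}
Fix $d\ge2$. We work in wall units, in the channel $\R^{d-1}\times(0,R)$. A point is $x=(x^1,\dots,x^d)$, its height is $y=x^d$, and its distance from the walls is $\delta=\min(y,R-y)$. The direction $e_1$ is spanwise. Fix the following data.
\begin{itemize}
\item A finite set $\mathcal V$ of divergence-free fields $\mathbf v\in C_c^\infty(B_1;\R^d)$ with $\mathbf v^d=0$ on $\{y=0\}$. We assume that $\mathcal V$ is invariant under the reflection $x^1\mapsto-x^1$.
\item A nonzero radial function $0\le\psi\in C_c^\infty(B_1)$. As in \cite{FM}, it defines the fields $\mathbf w^{ij}=\partial_i\psi\,e_j-\partial_j\psi\,e_i$ for $i<j$.
\item A vector $U_0$ orthogonal to $e_1$ and $e_d$, possibly zero.
\end{itemize}
Define a measure $\fm$ on vector fields $\sigma$, called eddies, as follows. The \emph{attached} eddies are
\begin{equation*}
 \sigma(x)=\mathbf v\Bigl(\frac{x-c}\ell\Bigr),\qquad \mathbf v\in\mathcal V,\quad c^d=0,\quad1\le\ell\le R/2,\qquad \dd\fm=\ell^{1-d}\dd\ell\dd c,
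\end{equation*}
together with their mirror images in the midplane. The \emph{detached} eddies have their center $c$ in the channel and are
\begin{equation*}
 \sigma(x)=\mathbf w^{ij}\Bigl(\frac{x-c}\ell\Bigr),\qquad i<j,\quad 1\le\ell\le\delta(c)/2,\qquad \dd\fm=\Bigl(\frac\ell{\delta(c)}\Bigr)^{1/3}\ell^{-d}\dd\ell\dd c.
\end{equation*}
Each weight is a number density times a squared velocity times a turnover time. For the attached eddies these are Townsend's $\ell^{-d}$, $1$ and $\ell$. For the detached ones they follow Kolmogorov scaling with dissipation rate $1/\delta$, as in \cite{PHC}. Like Townsend's, our attached eddies may slip along the wall.

Set
\begin{equation*}
 Q(x_1,x_2)=\int\sigma(x_1)\otimes\sigma(x_2)\dd\fm,\qquad a(y)=1+Q^{dd}(x,x),\qquad U(y)=U_0\log\frac{1+y}{1+R-y}.
\end{equation*}
The velocity $u$ is Gaussian and white in time, with mean $U$ and spatial covariance $2Q$. For fixed $R$, $Q$ is smooth with bounded derivatives. The scalar solves the Stratonovich equation
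\begin{equation}\label{eq:PDE}
 \partial_t\theta+u\cdot\nabla\theta=\Delta\theta+\frac\varpi R,\qquad\theta|_{y=0}=0,\qquad\theta|_{y=R}=\Theta(R),
\end{equation}
where $\varpi\in\{0,2\}$ is fixed and
\begin{equation*}
 \Theta(y)=\int_0^y\frac{1-\varpi t/R}{a(t)}\dd t.
\end{equation*}
For $\varpi=0$ the walls have different temperatures. For $\varpi=2$ both are cold and the fluid is heated uniformly. In both cases the mean flux at the lower wall is one.

We understand the stationary solution through its stochastic characteristics, cf.\ \cite{Kunita,DE}. Let $x_t$ be the trajectory issued from $x$ at time zero, run backward along $u$ and perturbed by an independent Brownian motion $\sqrt2B$. Let $\tau$ be the time at which it reaches a wall, and let $\E^B$ be the average over $B$ alone. The solution at time zero is
\begin{equation}\label{eq:FK}
 \theta(x)=\E^B\bigl[\Theta(y_\tau)+\varpi\tau/R\bigr].
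\end{equation}
The height $y_t$ is a diffusion with generator $\partial_y(a\partial_y)$. Hence $\Theta(y_t)+\varpi t/R$, stopped at $\tau$, is a square integrable martingale, and $\E\theta=\Theta$. By Lemma~\ref{lem:cov} below, $\Theta(y)=k^{-1}\log(1+y)+O(1)$ for $y\le R/2$, where $k>0$ is the von K\'arm\'an constant of the model.

\subsection{Main theorems}
To two points $x_1,x_2$ we associate $X=(y_1,y_2,z)$, where $z\in\R^{d-1}$ is the horizontal part of $x_1-x_2$.

\begin{theorem}\label{thm:main}
There are a constant $\gamma>0$ and a bounded continuous function $P$ on $[0,\infty)^2\times\R^{d-1}$ such that, as $R\to\infty$,
\begin{equation}\label{eq:main}
 \frac{\E[\theta(x_1)\theta(x_2)]}{\Theta(y_1)\Theta(y_2)}=P(X)\Bigl(1-\frac\gamma{\log R}\Bigr)+o\Bigl(\frac1{\log R}\Bigr),
\end{equation}
uniformly for $0<y_1,y_2\le R/2$ and $|z|\le R$. Moreover
\begin{equation}\label{eq:tail}
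 P(X)=1+\frac{\gamma+o(1)}{\log|X|}\qquad\text{as }|X|\to\infty.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
The following hold as $R\to\infty$.
\begin{enumerate}
\item[(i)] The wall flux $\mathsf j=\lim_{y\downarrow0}\theta/y$ exists in mean square and has mean one. We have $P(0)>1$ and
\begin{equation*}
 \Var\mathsf j=P(0)-1-\frac{\gamma P(0)+o(1)}{\log R}.
\end{equation*}
\item[(ii)] For each fixed $y>0$ there are $A_y,B_y\in(0,\infty)$ with $\Var\theta(x)=A_y-(B_y+o(1))/\log R$.
\item[(iii)] If $y\to\infty$ and $y\le R/2$, then
\begin{equation*}
 \Var\theta(x)=\frac\gamma{k^2}\,\frac{\log y\,\log(R/y)}{\log R}+o(\log y).
\end{equation*}
\end{enumerate}
\end{corollary}

So Townsend's profile $\log(R/y)$ must be multiplied by $\log y/\log R$. The variance peaks at height $R^{1/2+o(1)}$, and this peak does grow like $\log R$. The next theorem identifies the process behind (iii).

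\begin{theorem}\label{thm:bridge}
As $R\to\infty$, the finite-dimensional distributions of
\begin{equation*}
 \alpha\mapsto\frac{k}{\sqrt{\gamma\log R}}\bigl(\theta(R^\alpha e_d)-\Theta(R^\alpha)\bigr),\qquad0<\alpha<1,
\end{equation*}
converge to those of a standard Brownian bridge.
\end{theorem}

\begin{remark}
Take $d=2$ and regard the channel as the cross-section of a three-dimensional one. The streamwise field with component $\theta$ is divergence free and has no self-advection. Thus \eqref{eq:PDE} is the three-dimensional Navier--Stokes equation for this field, with transport noise $u$ and no-slip walls, in the Couette ($\varpi=0$) or Poiseuille ($\varpi=2$) geometry. Corollary~\ref{cor:main} then describes its wall shear stress and its streamwise intensity.
\end{remark}

\section{Plan of the paper}

From now on $R$ is large and $N=\log R$. The constants $c,C$ depend only on the fixed data, never on $R$, and $f\asymp g$ means $cg\le f\le Cg$. A subscript $i\in\{1,2\}$ on a function of the height denotes its value at $y_i$. We write $\xi=x_1-x_2$ and $\zeta=\xi^1$.

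Two characteristics with the same velocity and independent Brownian motions have generator
\begin{equation*}
 \cL=\sum_i\bigl(\Delta_{x_i}-U(y_i)\cdot\nabla_{x_i}\bigr)+\int D_\sigma^2\dd\fm,\qquad D_\sigma=\sum_i\sigma(x_i)\cdot\nabla_{x_i}.
\end{equation*}
We put
\begin{equation*}
 \Gamma(f,g)=\sum_i\nabla_{x_i}f\cdot\nabla_{x_i}g+\int D_\sigma f\,D_\sigma g\dd\fm,\qquad\Gamma(f)=\Gamma(f,f),
\end{equation*}
so that $\cL(fg)=f\cL g+g\cL f+2\Gamma(f,g)$. By horizontal invariance $\cL$ generates a diffusion $X_t$ in the variable $X$. Let $\tau$ now be the first time at which either particle reaches a wall, and define the Green operator
\begin{equation*}
 \cG H(X)=\E_X\int_0^\tau H(X_t)\dd t.
\end{equation*}
The two particles are independent given $u$. Taking the covariation of the two martingales in \eqref{eq:FK}, we get
\begin{equation}\label{eq:cov}
 \Cov(\theta(x_1),\theta(x_2))=\cG F(X),\qquad F=2Q^{dd}(x_1,x_2)\Theta_1'\Theta_2'.
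\end{equation}

\begin{definition}[Auxiliary functions]
Let $\phi_0$ be smooth on $[0,1]$, with $\phi_0=1$ on $[0,\frac14]$, $\phi_0(1-t)=-\phi_0(t)$, and $\phi_0'<0$ on $(\frac14,\frac34)$. Set $\phi(y)=\phi_0(y/R)$ and
\begin{equation*}
 \tilde\delta(y)=\int_0^y\phi,\qquad s=(1+\tilde\delta^2)^{1/2},\qquad h(y)=\int_0^y\frac\phi a.
\end{equation*}
These three functions are symmetric about $R/2$, and $s\asymp1+\delta$. Put also
\begin{equation*}
 \Pi=h_1h_2,\qquad s_*=\min(s_1,s_2),\qquad r=\bigl(s_1^2+s_2^2+|z|^2+R^2(\phi_1-\phi_2)^2\bigr)^{1/2},\qquad L=\log\min(r,R).
\end{equation*}
\end{definition}

We have $r\asymp1+\delta_1+\delta_2+|\xi|$, and $r^2=2+|X|^2$ when $y_1,y_2\le R/4$. If $r/R$ is small, both particles are near the same wall. Let $\mathcal U=\{X:y_1,y_2>0,\ \xi\ne0\}$ and $\Sigma=\{X\in\mathcal U:|X|=1\}$.

\begin{definition}[Admissible sources]
A family $H=H_R$ of continuous functions is \emph{admissible} if
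\begin{equation}\label{eq:adm}
 |H|\le CF_0,\qquad F_0=\frac{\delta_1\delta_2}{s_1s_2r}\ind_{\{|z|\le R\}},
\end{equation}
and $\varrho H(\varrho X)$ converges locally uniformly on $\mathcal U$ to a limit $H_*$ as $\varrho\to\infty$ and $R/\varrho\to\infty$.
\end{definition}

The source $F$ is admissible, as we shall see. The following is the key statement.

\begin{proposition}\label{prop:key}
There is a finite measure $\mu$ on $\Sigma$, with positive density, such that every admissible $H$ satisfies
\begin{equation}\label{eq:key}
 \frac{\cG H}\Pi=k^2\Bigl(\int H_*\dd\mu\Bigr)\Bigl(\frac1L-\frac1N\Bigr)+o\Bigl(\frac1L\Bigr)\qquad\text{as }L\to\infty,
\end{equation}
uniformly in $R$ and in $X$ with $y_1,y_2\le R/2$.
\end{proposition}

Here is the reason for \eqref{eq:key}. An eddy of size $e^j$ changes the scalar by order one at its own height. Beneath it the smaller eddies rebuild a logarithmic profile, so the \emph{relative} change at all lower heights is of order $1/j$. The squares of these changes add up to $\sum_{L<j<N}j^{-2}$.

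Section~\ref{sec:cov} collects bounds on the covariance. In Section~\ref{sec:lyap} we construct a bounded correction of $L$ which is strictly subharmonic for the pair. Section~\ref{sec:green} turns it into an upper bound of the size predicted by \eqref{eq:key}. In Section~\ref{sec:principal} we prove Proposition~\ref{prop:key} by compactness and show that the constant is positive for $H=F$. Theorem~\ref{thm:main} and its corollary follow in Section~\ref{sec:completion} by comparing two Reynolds numbers. Theorem~\ref{thm:bridge} is proved in Section~\ref{sec:bridge}.

\section{Deterministic estimates on the covariance}\label{sec:cov}

By incompressibility each particle has It\^o drift $b(y)=\partial_y[Q(x,x)]e_d-U(y)$. Its last component is $a'$. Its first component vanishes by the spanwise symmetry, so that $\cL\zeta=0$. The diffusion matrix of $\xi$ is
\begin{equation*}
 E=\bigl(\Gamma(\xi^i,\xi^j)\bigr)_{i,j}=2\,\Id+\int(\sigma(x_1)-\sigma(x_2))^{\otimes2}\dd\fm.
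\end{equation*}
For an isotropic tensor depending on $\xi$, the subscripts $\parallel$ and $\perp$ denote the eigenvalues along $\xi$ and across it.

\begin{lemma}\label{lem:cov}
There is $k>0$ such that the following hold.
\begin{enumerate}
\item[(i)] $a\asymp s$, $a-1\le C\delta^2/s$ and $|b'|\le C/s$. For $y\le R/2$,
\begin{equation*}
 a=ky+O(1+y^2/R),\qquad a'=k+O(1/s+y/R).
\end{equation*}
\item[(ii)] $|Q^{dd}(x_1,x_2)|\le C\delta_1\delta_2r^{-1}\ind_{\{|z|\le R\}}$ and $|E|\le C\min(r,R)$.
\item[(iii)] If $0<\varepsilon\le1$ and $|\xi|\ge\varepsilon(\delta_1+\delta_2)$, then $\Gamma(f)\ge c_\varepsilon\sum_is_i|\nabla_{x_i}f|^2$.
\item[(iv)] If $|\xi|\le\delta_1/4$, then $E=2\,\Id+\delta_1^{-1/3}\mathcal D(\xi)+O(|\xi|^2/\delta_1)$. Here $\mathcal D$ is isotropic, $0\le\mathcal D_\parallel\le\mathcal D_\perp\le C|\xi|^{4/3}$, and $\mathcal D_\parallel\ge c|\xi|^{4/3}$ for $|\xi|\ge1$.
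\end{enumerate}
\end{lemma}

\begin{proof}
A point at distance $\delta$ from the walls meets only attached eddies with $\ell\ge\delta$ and detached eddies with $\ell\le\delta$. Their masses are at most $C\dd\ell$ and $C(\ell/\delta)^{1/3}\dd\ell$, respectively. All eddies satisfy $|\nabla^j\sigma|\le C_j\ell^{-j}$, and the attached ones satisfy $|\sigma^d|\le C\delta/\ell$. An attached eddy meeting both points has $cr\le\ell\le R/2$. If a detached eddy meets both, then $\delta_1\asymp\delta_2\asymp r$. Integration in $\ell$ gives (ii) and $a-1\le C\delta^2/s$.

For (iii), keep only the detached eddies meeting $x_i$ with $1\le\ell\le\varepsilon\delta_i/4$. They do not meet the other point. The matrix $\sum_{i<j}\int\mathbf w^{ij}\otimes\mathbf w^{ij}$ is a positive multiple of $\Id$, so they contribute at least $c_\varepsilon\delta_i|\nabla_{x_i}f|^2$ when $\delta_i\ge8/\varepsilon$. For smaller $\delta_i$ the Laplacian suffices. The same computation gives $a\ge cs$.

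We finish (i), assuming $y\le R/2$ by symmetry. The attached part of $Q(x,x)$ is $\int_1^{R/2}A(y/\ell)\dd\ell$, where $A$ is smooth, vanishes on $[1,\infty)$, and has $A^{dd}(t)=O(t^2)$. Its second derivative is $O(1/s)$, and for $y\ge1$ its last diagonal entry is $y\int_{2y/R}^1A^{dd}(t)t^{-2}\dd t$. The detached part is
\begin{equation*}
 \int_1^\infty\ell^{1/3}(\omega_\ell*A_\ell)(y)\dd\ell,\qquad\omega_\ell=\delta^{-1/3}\ind_{\{\delta\ge2\ell\}},
\end{equation*}
where $A_\ell=\ell^{-1}A_1(\cdot/\ell)$ is smooth and supported in $(-\ell,\ell)$. If $\ell\le y/4$, then $\omega_\ell$ has Lipschitz constant $Cy^{-4/3}$ on $(y-\ell,y+\ell)$, so the convolution has second derivative $O(y^{-4/3}/\ell)$. If $y/4\le\ell\le y$, the same bound follows by differentiating $A_\ell$ twice. Hence $|b'|\le C/s$.

For $4\le y\le R/4$, the last integral extended to all $\ell>0$ is linear in $y$ by scaling, with positive last diagonal entry. The range $\ell<1$ contributes $O(y^{-1/3})$, with derivative $O(y^{-4/3})$. This proves the expansions for such $y$. For the remaining $y$ they follow from $|a''|\le C/s$.

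We prove (iv). Let
\begin{equation*}
 D(\xi)=\sum_{i<j}\int(\mathbf w^{ij}(x)-\mathbf w^{ij}(x-\xi))^{\otimes2}\dd x,\qquad\mathcal D(\xi)=\int_1^\infty\ell^{1/3}D(\xi/\ell)\dd\ell.
\end{equation*}
The sizes $\ell\ge\delta_1/4$ contribute $O(|\xi|^2/\delta_1)$ both to $E$ and to $\delta_1^{-1/3}\mathcal D$. For smaller $\ell$ only detached eddies occur, all centers within distance $\ell$ of either point are allowed, and $\delta(c)^{-1/3}=\delta_1^{-1/3}+O(\delta_1^{-4/3}(\ell+|\xi|))$. The resulting error is at most
\begin{equation*}
 C\delta_1^{-4/3}\int_0^{\delta_1}\ell^{1/3}(\ell+|\xi|)\min(1,|\xi|^2/\ell^2)\dd\ell\le C|\xi|^2/\delta_1.
\end{equation*}
The tensor $D$ is isotropic and divergence free, and $0<D_\parallel\le C\min(1,|\xi|^2)$ for $\xi\ne0$. Therefore $\mathcal D_\parallel(t)=t^{4/3}\int_{1/t}^\infty v^{1/3}D_\parallel(1/v)\dd v$ is increasing and has the stated size. The K\'arm\'an--Howarth relation $\mathcal D_\perp=\mathcal D_\parallel+t\mathcal D_\parallel'/(d-1)$ gives $\mathcal D_\perp\ge\mathcal D_\parallel$. The upper bound on $\mathcal D_\perp$ follows from $|D|\le C\min(1,|\xi|^2)$.
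\end{proof}

Integrating (i), we find
\begin{equation}\label{eq:h}
 h\asymp\frac\delta s\log(1+s),\qquad\text{and for }y\le\frac R2:\quad h=\frac{\log(1+y)}k+O(1),\quad\frac h\Theta=1+O\Bigl(\frac yR\Bigr).
\end{equation}

\begin{lemma}\label{lem:sr}
We have $|s_i'|+|\partial_{y_i}r|\le C\delta_i/s_i$ and
\begin{align}
 \cL s_i&=k+O(1/s_i+s_i/R),&\Gamma(s_i)&=ks_i+O(1+s_i^2/R),\label{eq:s}\\
 |\cL r|&\le C\log\bigl(2+\min(r,R)/s_*\bigr),&\Gamma(r)&\le C\min(r,R).\label{eq:r}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows by differentiation. For $y\le R/2$ we have $s'=1+O(s^{-2}+s/R)$ and $|s''|\le s^{-3}+C/R$. Since $\cL s=(as')'$ and $\Gamma(s)=a(s')^2$, this gives \eqref{eq:s}.

As a function of $X$, $r$ has bounded gradient and Hessian $O(1/r)$, while the diffusion matrix of $X$ is $O(\min(r,R))$. The heights have bounded drift. The drift of $z$ is at most $C|\int_{y_1}^{y_2}\dd y/s|$, which is bounded as in \eqref{eq:r}. For particles on opposite sides of the midplane we use here that $r\ge cR$.
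\end{proof}

\section{The Lyapunov function}\label{sec:lyap}

Conjugation by $\Pi$ is the Doob transform which keeps the particles off the walls. For any function $B$,
\begin{equation}\label{eq:doob}
 \cL(\Pi B)=\Pi\,(\hL+V-\lambda)B,
\end{equation}
where
\begin{equation*}
 \hL=\cL+2\Gamma(\log\Pi,\cdot),\qquad V=\frac{2h_1'h_2'Q^{dd}(x_1,x_2)}\Pi,\qquad\lambda=\sum_i\frac{|\phi_i'|}{h_i}\ge0.
\end{equation*}
Note that $\lambda=0$ when $y_1,y_2\le R/4$.

For a parameter $0<\kappa\le1$ define
\begin{equation*}
 q=s_1+s_2+\kappa r,\qquad\rho=\frac{qR}{q+R},\qquad\Lambda=\frac\rho{s_*},\qquad\eta=\frac{(|\xi|^2+\rho^{1/2})^{1/2}}\rho,
\end{equation*}
\begin{equation*}
 W=\Lambda^{3/4}+\eta^{-1/3},\qquad w=W/\rho.
\end{equation*}
Thus $\rho$ is the size of the configuration, capped at $R$. The weight $W$ is large when a particle is relatively close to a wall or to the other particle. We have $\rho\ge1$, $\Lambda\ge c$ and $w\le C$. We shall also use
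\begin{equation*}
 m(y)=1+4\int_0^y\frac{\phi\,((1+\tilde\delta)^{1/4}-1)}a\asymp s^{1/4}.
\end{equation*}
Since $\phi^2+R|\phi'|\ge c$, and $s\asymp R$ on the support of $\phi'$,
\begin{equation}\label{eq:m}
 \cL m_i\ge cs_i^{-3/4}-CR^{1/4}|\phi_i'|,\qquad|m_i'|\le Cs_i^{-3/4},\qquad\Gamma(m_i)\le Cs_i^{-1/2}.
\end{equation}

\begin{proposition}\label{prop:lyap}
There are constants $\kappa,\rho_0$ and a smooth function $G\ge1$ such that $G=L+O(1)$, $\Gamma(G)\le Cw$, and
\begin{equation}\label{eq:lyap}
 \min(\cL G,\hL G)\ge cw-C/R\qquad\text{on }\{\rho\ge\rho_0\}.
\end{equation}
Moreover, for $f\in\{\rho,r,\zeta\}$ and $j=1,2$,
\begin{equation}\label{eq:drift}
 |\Gamma(\log\Pi,f)|\le C\Lambda^{3/4}/G,\qquad\Gamma(\log\Pi,m_j)\ge-Cs_*^{-3/4}/G.
\end{equation}
\end{proposition}

\begin{proof}
In Steps 1--3 the constants are independent of $\kappa$. We have $s_1+s_2+\kappa\min(r,R)\le C\rho$ and $\rho\le3r$. Hence Lemma~\ref{lem:sr} gives
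\begin{equation}\label{eq:rho}
 \begin{gathered}
 \Gamma(\kappa r)\le C\kappa\rho,\qquad\kappa|\cL r|\le C\sqrt{\kappa\Lambda},\\
 \Gamma(q)+\Gamma(\rho)\le C\rho,\qquad|\cL q|+|\cL\rho|\le C(1+\sqrt{\kappa\Lambda}).
 \end{gathered}
\end{equation}

\emph{Step 1: the walls.} The function $g_{\rm w}=(m_1+m_2)\rho^{-1/4}$ is bounded. By \eqref{eq:m}, the terms of $\rho\cL g_{\rm w}$ containing $\cL m_i$ add up to at least $c\Lambda^{3/4}-C$. By \eqref{eq:rho} and Cauchy--Schwarz the others are $O(\Lambda^{1/2})$. Thus
\begin{equation}\label{eq:gw}
 \rho\cL g_{\rm w}\ge c\Lambda^{3/4}-C,\qquad\rho\Gamma(g_{\rm w})\le C\Lambda^{1/2}.
\end{equation}

\emph{Step 2: the diagonal.} As in \cite{DGP,DeLellis}, we test the isotropic part of the covariance against a radial function, and the sign comes from $\mathcal D_\perp\ge\mathcal D_\parallel$. Let $g_{\rm d}=\chi_0(\eta)$, where $\chi_0$ is smooth and nondecreasing on $(0,\infty)$, equals $\eta^{1/3}$ for $\eta\le\eta_0$, and is constant for $\eta\ge2\eta_0$. Since $\rho\le C(1+\delta_1+|\xi|)$, we can fix $\eta_0$ so small that $\eta\le2\eta_0$ implies $\rho\asymp\delta_1\asymp\delta_2$ and $|\xi|\le\delta_1/4$.

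In that region put $E^0=2\,\Id+\delta_1^{-1/3}\mathcal D(\xi)$. Lemma~\ref{lem:cov} gives
\begin{equation*}
 c\rho\eta^{4/3}\le E^0_\parallel\le E^0_\perp\le C\rho\eta^{4/3},\qquad|E-E^0|\le C\rho\eta^2,\qquad|\cL\xi|\le C\eta.
\end{equation*}
In particular $|\Gamma(\xi,\rho)|\le C\rho\eta^{2/3}$. Write $g_{\rm d}=f(\xi,\rho)$. Then $|\partial_\xi^i\partial_\rho^jf|\le C\eta^{1/3-i}\rho^{-i-j}$ for $i+j\le2$, and the chain rule yields
\begin{equation*}
 \cL g_{\rm d}=E^0:\partial_\xi^2f+O(1/\rho),\qquad\Gamma(g_{\rm d})\le C/\rho.
\end{equation*}
For $\eta\le\eta_0$, the radial derivatives in $\xi$ satisfy $f'/|\xi|=\frac13\eta^{-5/3}\rho^{-2}$ and $f''\ge-\frac23f'/|\xi|$. Therefore
\begin{equation*}
 E^0:\partial_\xi^2f=E^0_\parallel f''+(d-1)E^0_\perp\frac{f'}{|\xi|}\ge\frac13E^0_\parallel\frac{f'}{|\xi|}\ge\frac{c\,\eta^{-1/3}}\rho.
\end{equation*}
It follows that $\rho\cL g_{\rm d}\ge c\eta^{-1/3}-C$ everywhere.

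Let $g=g_{\rm w}+g_{\rm d}$. By \eqref{eq:gw}, $\rho\cL g\ge2c_1W-C_1$ for some $c_1,C_1>0$. Since $\eta^2=|\xi|^2/\rho^2+\rho^{-3/2}$, there is $\varepsilon_0>0$ such that, for large $\rho$,
\begin{equation}\label{eq:g}
 \rho\cL g\ge c_1W-C_1\ind_{\{|\xi|\ge\varepsilon_0\rho\}}.
\end{equation}

\emph{Step 3: the logarithm.} We claim that for some $c_0>0$
\begin{equation}\label{eq:logrho}
 \rho\cL\log\rho\ge c_0\ind_{\{|\xi|\ge\varepsilon_0\rho\}}-C\mathcal E,\qquad\mathcal E=\sqrt{\kappa\Lambda}+\frac1{s_*}+\frac\rho R.
\end{equation}
If $q\ge R$, then $\rho\asymp R$ and this follows from \eqref{eq:rho}. If $q\le R$, then $\rho\asymp q$ and $\rho|\cL\log(q+R)|\le C\mathcal E$, so it suffices to consider $\log q$. We use the identity $\Gamma(s_1+s_2)=2\Gamma(s_1)+2\Gamma(s_2)-\Gamma(s_1-s_2)$ together with \eqref{eq:s} and \eqref{eq:rho}:
\begin{equation*}
 q^2\cL\log q=q\cL q-\Gamma(q)\ge2k(q-s_1-s_2)+\Gamma(s_1-s_2)-Cq\mathcal E.
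\end{equation*}
The first two terms are nonnegative. If $|\xi|\ge\varepsilon_0\rho$, Lemma~\ref{lem:cov}(iii) gives $\Gamma(s_1-s_2)\ge c(\Gamma(s_1)+\Gamma(s_2))$. Their sum is then at least $cq-Cq\mathcal E$, which proves \eqref{eq:logrho}.

Set $G=1+\log\rho+(c_0/C_1)g$ and add \eqref{eq:g} and \eqref{eq:logrho} accordingly. We have $\sqrt{\kappa\Lambda}\le C\sqrt\kappa\,W$ and $1/s_*\le\rho^{-3/4}W$. Choosing $\kappa$ small and $\rho_0$ large gives \eqref{eq:lyap} for $\cL$. From now on $\kappa$ is fixed, so $\rho\asymp\min(r,R)$ and $G=L+O(1)$. The bound on $\Gamma(G)$ follows from those on $\Gamma(\rho)$, $\Gamma(g_{\rm w})$ and $\Gamma(g_{\rm d})$.

\emph{Step 4: the Doob drift.} We use the elementary inequality
\begin{equation}\label{eq:logs}
 \frac1{\log(1+s_i)}\le\frac{C(\rho/s_i)^{1/4}}G.
\end{equation}
Cauchy--Schwarz gives $|\Gamma(y_i,f)|\le|\partial_{y_i}f|+((a_i-1)\Gamma(f))^{1/2}$. With \eqref{eq:h} this yields
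\begin{equation*}
 |\Gamma(\log h_i,f)|\le\frac C{\log(1+s_i)}\Bigl(\frac{|\partial_{y_i}f|}{\delta_i}+\sqrt{\frac{\Gamma(f)}{s_i}}\Bigr).
\end{equation*}
The functions $f=\rho,r,\zeta$ satisfy $|\partial_{y_i}f|\le C\delta_i/s_i$ and $\Gamma(f)\le C\rho$, whence the first part of \eqref{eq:drift}. Next, $\Gamma(\log h_j,m_j)=a_jh_j'm_j'/h_j\ge0$. For $i\ne j$, Lemma~\ref{lem:cov}(ii) gives
\begin{equation*}
 |\Gamma(\log h_i,m_j)|\le\frac{Cs_j^{1/4}}{r\log(1+s_i)}\le\frac{Cs_i^{-3/4}}G.
\end{equation*}
This proves the second part. Finally, where $g_{\rm d}$ is not locally constant we have $s_i\asymp\rho$, so $|\Gamma(\log\Pi,g_{\rm d})|\le C/(\rho G)$ by Cauchy--Schwarz. Altogether $\Gamma(\log\Pi,G)\ge-Cw/G$, and \eqref{eq:lyap} holds for $\hL$ after enlarging $\rho_0$.
\end{proof}

\section{Estimates for the Green operator}\label{sec:green}

Choose $\bar N=N+C$ with $\bar N\ge\sup G$. For $p\in\{2,4\}$ put
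\begin{equation*}
 \chi=(1+\zeta^2/R^2)^{-3/2},\qquad H_p=\Pi\chi wG^{-p},\qquad\Psi_p=\int_G^{\bar N}t^{-p}\dd t.
\end{equation*}
By Lemma~\ref{lem:cov}(ii), \eqref{eq:h} and \eqref{eq:logs},
\begin{equation}\label{eq:F0}
 |F|+\Pi|V|\le CF_0\le C\,\frac{\Pi\chi W^{2/3}}{\rho G^2}\le CH_2.
\end{equation}
The aim of this section is the following bound.

\begin{proposition}\label{prop:green}
For $p\in\{2,4\}$ we have, everywhere,
\begin{equation}\label{eq:green}
 \cG H_p\le C\Pi\,(\Psi_p+N^{1/2-p})\le C\Pi\,G^{1-p}.
\end{equation}
Consequently $\E_X\Pi(X_T)\le C\Pi(X)$ for every stopping time $T\le\tau$.
\end{proposition}

We use the usual comparison principle, which follows from It\^o's formula and the strong Markov property. Let $H\ge0$, and let $\Phi\ge0$ satisfy $\cL\Phi\le-H$ in an open set. If $\cG H\le\Phi$ on the part of its boundary off the walls, then $\cG H\le\Phi$ in the set.

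\begin{lemma}[A global supersolution]\label{lem:super}
After enlarging $\rho_0$, there are smooth functions $B_p$ such that $\chi\Psi_p\le B_p\le C(\Psi_p+N^{1/2-p})$, and $\cL(\Pi B_p)\le-H_p$ on $\{\rho\ge\rho_0\}$.
\end{lemma}

\begin{proof}
We work on $\{\rho\ge\rho_0\}$, where $G$ is large. Since $\cL\zeta=0$, \eqref{eq:drift} gives $|\hL\zeta|\le C\Lambda^{3/4}/G$. Also $\Gamma(\zeta)\le C\rho$ and $\Psi_p\le G^{-p}(\bar N-G)\le CG^{-p}(R/\rho)^{1/2}$. Hence
\begin{equation*}
 \Psi_p|\hL\chi|\le C\chi G^{-p}\Bigl(\frac1R+\frac wG\Bigr),\qquad|\Gamma(\chi,G)|\le C\chi\sqrt{w/R}.
\end{equation*}
Since $\hL\Psi_p=-G^{-p}\hL G+pG^{-p-1}\Gamma(G)$, Proposition~\ref{prop:lyap} and Young's inequality yield
\begin{equation*}
 \hL(\chi\Psi_p)\le\chi G^{-p}(-2cw+C/R).
\end{equation*}
Where $cw\le C/R$, we have $\rho\asymp R$ and $W\le C$, hence $s_*\ge cR$ and $|\xi|\ge cR$. There $G\asymp N$, and $\Gamma(\zeta)\ge cR$ by Lemma~\ref{lem:cov}(iii). Thus
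\begin{equation}\label{eq:inner}
 \hL(\chi\Psi_p)\le-c\chi wG^{-p}+CN^{-p}\chi\,\Gamma(\zeta)/R^2.
\end{equation}

To absorb the last term we use that the particles drift apart along $e_1$. Let
\begin{equation*}
 J_1=(N+\zeta^2/R^2)^{1/2}-(1+\zeta^2/R^2)^{1/2},\qquad J_2=R^{-1/4}(m_1+m_2),\qquad\bar w=R^{-1/4}s_*^{-3/4}.
\end{equation*}
Then $0\le J_1\le\sqrt N$, $0\le J_2\le C$ and $\bar w\ge c/R$. Since $\rho^{3/4}/G\le CR^{3/4}/N$, we have $|\hL\zeta|/R\le C\bar w/N$. Therefore
\begin{equation*}
 \hL J_1\le(N^{-1/2}-\chi)\frac{\Gamma(\zeta)}{R^2}+\frac{|\hL\zeta|}R\le-\chi\frac{\Gamma(\zeta)}{R^2}+\frac{C\bar w}{\sqrt N}.
\end{equation*}
By \eqref{eq:m}, \eqref{eq:drift} and $h\le CN$, we also have $\hL J_2\ge c\bar w-CN\lambda$. Put $J=J_1-C_2N^{-1/2}J_2+C_3\sqrt N$, with $C_2$ and then $C_3$ large. Then
\begin{equation*}
 0\le J\le C\sqrt N,\qquad(\hL-\lambda)J\le-\chi\,\Gamma(\zeta)/R^2.
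\end{equation*}

For large $C_4$ and $C_5$, \eqref{eq:inner} shows that $B_p=C_4(\chi\Psi_p+C_5N^{-p}J)$ satisfies $(\hL-\lambda)B_p\le-2\chi wG^{-p}$. By \eqref{eq:F0}, $|V|B_p\le C\chi wG^{-p-1}$. We enlarge $\rho_0$ and conclude by \eqref{eq:doob}.
\end{proof}

\begin{lemma}[A bound at the wall]\label{lem:wall}
Fix $l\ge1$, and let $M_l=1+\sup\{\cG H_p:y_1,y_2\le2l\}$. Then $\cG H_p\le C_lM_l\Pi$ on $\{y_1,y_2\le l\}$. The same holds at the upper wall.
\end{lemma}

\begin{proof}
Recall that $H_p\le C\Pi$. For $\bar y\le l$, consider $\Phi=Ah_1(2h(2l)-h_1)+(y_2-\bar y)^2$ on $\{y_1,y_2<2l\}$. If $A$ is large, then $\cL\Phi\le-2A/a_1+C_l\le-H_p$, and $\Phi\ge1$ where $y_1$ or $y_2$ equals $2l$. Thus $\cG H_p\le M_l\Phi$. Taking $y_2=\bar y$, and then exchanging the particles, we get
\begin{equation}\label{eq:min}
 \cG H_p\le C_lM_l\min(y_1,y_2)\qquad\text{on }\{y_1,y_2\le l\}.
\end{equation}

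Next, $|V|\le C$, and $\hL(y_1^2+y_2^2)\to12$ as $y_1,y_2\to0$, uniformly in $z$ and $R$. For a large constant $A$ and $l_0=(2A)^{-1/2}$, the function $\Phi=\Pi\,(2-A(y_1^2+y_2^2))$ therefore satisfies $\cL\Phi\le-H_p$ and $\Pi\le\Phi\le2\Pi$ on $\{y_1,y_2\le l_0\}$. Where $\max(y_1,y_2)\ge l_0$, \eqref{eq:min} is the assertion. Comparison with a multiple of $\Phi$ extends it to the rest.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:green}]
Let $M=\sup_{\{\rho\le\rho_0\}}\cG H_p/\Pi$. On this set both particles are within a fixed distance $l$ of the same wall. For fixed $R$ the function $\cG H_p$ is bounded, so $M<\infty$ by Lemma~\ref{lem:wall}. Since $B_4\ge c$ on $\{\rho\le\rho_0\}$, Lemma~\ref{lem:super} gives
\begin{equation}\label{eq:M}
 \cG H_p\le\Pi\,(B_p+CMB_4)\qquad\text{everywhere}.
\end{equation}

Let $l'\ge2l$ be a large constant. Where $\max(y_1,y_2)=l'$ we have $\Pi\le C(\log l')^2$ and $B_4\le C(\log l')^{-3}$. The mean exit time from $\{y_1,y_2<l'\}$ is at most $C_{l'}$. Hence $\cG H_p\le C_{l'}+CM/\log l'$ on this set, and likewise at the upper wall. By Lemma~\ref{lem:wall},
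\begin{equation*}
 M\le C_{l'}+CM/\log l',
\end{equation*}
with $C$ independent of $l'$. Choosing $l'$ large, we obtain $M\le C$. Now \eqref{eq:green} follows from \eqref{eq:M}. The last assertion follows from $\cL\Pi\le\Pi|V|\le CH_2$.
\end{proof}

\section{The principal contribution}\label{sec:principal}

\subsection{The self-similar operator}
Let $\cL_*$ be defined as $\cL$ on functions of $X$, but in the half-space. We allow all sizes $\ell>0$, put $\delta(c)=c^d$ and $U=U_0\log y$, and omit the Laplacians.

The integrals defining its coefficients converge on $\mathcal U$. Indeed, large eddies contribute $O(\ell^{-2})\dd\ell$, because only $\sigma^d$ and increments appear. Small eddies contribute $O(\ell^{-2/3})\dd\ell$. The coefficients are smooth on $\mathcal U$: the two-point terms involve only $\ell\ge|\xi|/2$, and the one-point terms of the detached eddies are homogeneous functions of one height.

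A dilation by $\varrho$ multiplies the eddy measure by $\varrho$. Hence, locally uniformly on $\mathcal U$,
\begin{equation}\label{eq:scaling}
 \varrho\,\cL[f(\cdot/\varrho)](\varrho X)\to\cL_*f(X)\qquad\text{as }\varrho\to\infty,\ R/\varrho\to\infty.
\end{equation}
For the same reason, and by \eqref{eq:F0}, $F$ is admissible.

Identify functions on $\Sigma$ with their $0$-homogeneous extensions, and set
\begin{equation*}
 \cA f=|X|\cL_*f,\qquad\beta=|X|\cL_*\log|X|,\qquad W_*=\Bigl(\frac{|X|}{\min(y_1,y_2)}\Bigr)^{3/4}+\Bigl(\frac{|X|}{|\xi|}\Bigr)^{1/3}.
\end{equation*}
By Lemma~\ref{lem:cov}(iii), $\cA$ is elliptic on $\Sigma$. By \eqref{eq:r}, $|\beta|\le CW_*^{2/3}$. The set $\Sigma$ is an open lune of the $d$-sphere with one point removed, and so it is connected.

\begin{lemma}\label{lem:unique}
Up to a factor, there is at most one nonzero positive measure $\mu$ on $\Sigma$ with $\int W_*\dd\mu<\infty$ and $\int\cA f\dd\mu=0$ for all $f\in C_c^2(\Sigma)$. It has a smooth positive density.
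\end{lemma}

\begin{proof}
The last assertion follows from elliptic regularity and Harnack's inequality. For uniqueness we use the Lyapunov function method, cf.\ \cite[Chapter 4]{BKRS}.

The function $Y=\log(2|X|^3/(y_1y_2|\xi|))$ is nonnegative and proper on $\Sigma$. We claim that $\cA Y\le CW_*$. First, $\cL_*\log y_i=0$, since the limit of $a$ is $ky$. If $|\xi|\le y_1/4$, the inequality $\mathcal D_\perp\ge\mathcal D_\parallel$ and the error bounds in Lemma~\ref{lem:cov}(i),(iv) give $|X|\cL_*\log|\xi|\ge-C$. Otherwise $|\xi|\asymp|X|$, and $|X|\,|\cL_*\log|\xi||\le CW_*^{2/3}$ as in \eqref{eq:r}. With the bound on $\beta$ this proves the claim.

Let $\mu_1,\mu_2$ be two such measures, $\bar\mu=\mu_1+\mu_2$, and $v=\mathrm d\mu_1/\mathrm d\bar\mu\in(0,1)$. Let $\Gamma_{\cA}$ be the carr\'e du champ of $\cA$. For $f\in C^2_c(\Sigma)$,
\begin{equation*}
 2\Gamma_{\cA}(v)f=\cA(v^2f)-2v\cA(vf)+v^2\cA f,
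\end{equation*}
and the first two terms on the right have zero integral against $\bar\mu$. Take $f_n=(1-Y/n)_+^3$. By convexity $(\cA f_n)^-\le CW_*/n$. Since $\int\cA f_n\dd\bar\mu=0$,
\begin{equation*}
 2\int\Gamma_{\cA}(v)f_n\dd\bar\mu\le\int(\cA f_n)^+\dd\bar\mu=\int(\cA f_n)^-\dd\bar\mu\longrightarrow0.
\end{equation*}
Hence $v$ is constant.
\end{proof}

\subsection{The asymptotics of the Green operator}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
It suffices to consider sequences $R_n$ and starting points $X_n$ along which $L=L(X_n)\to\infty$ and $L/N\to\alpha\in[0,1]$. In this proof $L$ always denotes this number. If $\alpha=1$, then \eqref{eq:F0} and \eqref{eq:green} give $\cG H/\Pi=o(1/N)$, as required.

Assume $\alpha<1$, and put $I=(0,1/\alpha)$ and $t=(\log r)/L$. When $t$ lies in a compact subset of $[0,1/\alpha)$, we have $r/R\to0$, so both particles are near the same wall. All functions of $t$ below are set to zero except near the lower wall.

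\emph{Step 1: occupation measures.} For $\varphi$ supported where $t$ lies in a compact set $I'\subset I$, define
\begin{equation*}
 \nu_n(\varphi)=\frac{\cG(\Pi r^{-1}\varphi)(X_n)}{L\,\Pi(X_n)}.
\end{equation*}
On this support $\Pi W/r\le C_{I'}L^2H_2$. Hence \eqref{eq:green} gives
\begin{equation}\label{eq:tight}
 \nu_n(W\ind_{\{t\in I'\}})\le C_{I'}.
\end{equation}
Also $W\ge c\min(W_*,r^{1/4})$ there, and $r\to\infty$. Along a subsequence, the images of $\nu_n$ under $X\mapsto(t,X/|X|)$ therefore converge to a measure $\nu$ on $I\times\Sigma$, with $\int_{I'\times\Sigma}W_*\dd\nu<\infty$ for every $I'$.

By \eqref{eq:tight} we can pass to the limit in $\nu_n(\varphi_n)$ whenever $|\varphi_n|\le CW^{2/3}\ind_{\{t\in I'\}}$ and $\varphi_n$ converges locally uniformly on $I\times\Sigma$ to a continuous function. Terms of size $o(1)W$ do not contribute.

\emph{Step 2: identification of $\nu$.} If $\Phi$ is $C^2$, has compact support and vanishes on the walls, then $\Phi=-\cG\cL\Phi$. We apply this to two test functions.

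First take $\Phi=\Pi\,\omega(t)f(X/|X|)$, with $\omega\in C_c^\infty(I)$ and $f\in C_c^2(\Sigma)$. On its support $y_i\asymp r$ and $h_i\asymp L$. By \eqref{eq:doob} and \eqref{eq:scaling}, $r\cL\Phi/\Pi\to\omega\,\cA f$ uniformly. Since $\Phi(X_n)/(L\Pi(X_n))\to0$, we get
\begin{equation}\label{eq:stat}
 \int\omega\,\cA f\dd\nu=0.
\end{equation}

Next take $\Phi=\Pi\,\Omega(t)$, with $\Omega(t)=\int_t^{1/\alpha}\omega$. Then
\begin{equation*}
 -\cL\Phi=\frac\Pi{Lr}\Bigl(\omega(t)\,r\hL\log r+\frac{\omega'(t)}L\,r\Gamma(\log r)\Bigr)-\Pi V\Omega(t).
\end{equation*}
On the support of $\omega$, \eqref{eq:r} and \eqref{eq:drift} give
\begin{equation*}
 r\hL\log r=r\cL\log r+O(W/L),\qquad|r\cL\log r|\le CW^{2/3},\qquad r\Gamma(\log r)\le C.
\end{equation*}
Moreover $\cG(\Pi|V|)(X_n)\le C\Pi(X_n)/L$. Since $t=1$ at $X_n$, we obtain
\begin{equation}\label{eq:norm}
 \int\omega\beta\dd\nu=\int_1^{1/\alpha}\omega(t)\dd t.
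\end{equation}

In particular $\nu\ne0$. By \eqref{eq:stat}, for $\omega\ge0$ the marginal of $\omega\nu$ on $\Sigma$ is zero or is as in Lemma~\ref{lem:unique}. So such a measure $\mu$ exists, and $\nu$ is the product of a measure on $I$ with $\mu$. By \eqref{eq:norm}, $\int\beta\dd\mu>0$. Normalize $\mu$ by $\int\beta\dd\mu=1$. Then $\mu$ is independent of the sequence, and
\begin{equation*}
 \nu=\ind_{\{1<t<1/\alpha\}}\dd t\otimes\mu.
\end{equation*}

\emph{Step 3: conclusion.} Let $0<t_1<1<t_2<1/\alpha$, and let $\omega\in C_c(I)$ satisfy $0\le\omega\le1$ and $\omega=1$ on $[t_1,t_2]$. On its support, $|L^2rH/\Pi|\le C_\omega W^{2/3}$ by \eqref{eq:F0}, and $L^2rH/\Pi\to k^2t^{-2}H_*(X/|X|)$ by \eqref{eq:h}. Thus, at $X_n$,
\begin{equation*}
 \frac L\Pi\,\cG(\omega H)=\nu_n\Bigl(\omega\frac{L^2rH}\Pi\Bigr)\longrightarrow k^2\int H_*\dd\mu\int_1^{1/\alpha}\frac{\omega(t)}{t^2}\dd t.
\end{equation*}

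It remains to bound $\frac L\Pi\cG((1-\omega)|H|)$. On $\{t\le t_1\}$ we have $|H|\le C(t_1L)^2H_4$, so this region contributes at most $Ct_1^2$ by \eqref{eq:green}. The rest of the support is not visited before the first time $T$ at which $t=t_2$. By the strong Markov property and Proposition~\ref{prop:green}, it contributes at most
\begin{equation*}
 \frac{CL}{\Pi(X_n)}\E_{X_n}[\cG H_2(X_T);\,T<\tau]\le C\Bigl(\frac1{t_2}-\alpha\Bigr)+o(1).
\end{equation*}
Letting $t_1\downarrow0$ and $t_2\uparrow1/\alpha$, we find $L\,\cG H/\Pi\to k^2(1-\alpha)\int H_*\dd\mu$. This is \eqref{eq:key}.
\end{proof}

\subsection{Positivity of the constant}
The kernel $F_*$ changes sign, so the following needs an argument.

\begin{lemma}\label{lem:positive}
The constant $\gamma=k^2\int F_*\dd\mu$ is positive.
\end{lemma}

\begin{proof}
Fix $A\ge2$. Let $\Xi$ be the set of detached eddies of type $\mathbf w^{1d}$ with $c^d/4\le\ell\le c^d/2$ and $1\le\ell\le R/(8A)$. For $0\le v\le A$ put
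\begin{equation*}
 K^v=\Theta_1'\Theta_2'\int_\Xi\psi\Bigl(\frac{x_1-c}\ell\Bigr)\psi\Bigl(\frac{x_2-c}\ell-ve_1\Bigr)\dd\fm,\qquad\bar K=\frac1A\int_0^AK^v\dd v.
\end{equation*}
In the integrand $\ell\le y_i\le5\ell$ and $|z|\le(A+2)\ell$. Hence $K^0$ and $\bar K$ are admissible for fixed $A$. The limit $K^0_*$ is nonnegative, not identically zero, and independent of $A$. On $\Sigma$,
\begin{equation*}
 0\le\bar K_*\le\frac C{Ay_1}\ind_{\{CAy_1\ge1\}}.
\end{equation*}
By dominated convergence we can fix $A$ so that $\int(K^0_*-\bar K_*)\dd\mu>0$.

Let $\pi$ be a finite measure on the channel, and put $f_\ell(c)=\int\Theta'(y)\psi((x-c)/\ell)\dd\pi(x)$. For $\sigma\in\Xi$ we have $\int\Theta'\sigma^d\dd\pi=-\ell\,\partial_1f_\ell(c)$. The measure $\fm$ is invariant under translations along $e_1$, so
\begin{align*}
 \iint F\dd\pi\dd\pi&\ge2\int_\Xi\ell^2(\partial_1f_\ell)^2\dd\fm\\
 &\ge\frac2{A^2}\int_\Xi|f_\ell(c+v\ell e_1)-f_\ell(c)|^2\dd\fm=\frac4{A^2}\iint(K^0-K^v)\dd\pi\dd\pi.
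\end{align*}

If both particles start at the same point, then $\cG H=\E\int_0^\infty\iint H\dd\pi_t\dd\pi_t\dd t$, where $\pi_t$ is the law of the killed characteristic given $u$. Hence $\cG F\ge4A^{-2}\cG(K^0-\bar K)$ on the diagonal. Apply Proposition~\ref{prop:key} to both sides at height $\sqrt R$.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

Put $P_R=1+\cG F/\Pi$. By Proposition~\ref{prop:green}, $|P_R|\le C$. Proposition~\ref{prop:key} describes $P_R$ for large $|X|$, and we now carry this description down to the wall.

Let $\mathcal M_R=\hL+V$. For $y_1,y_2\le R/4$, \eqref{eq:doob} gives
\begin{equation}\label{eq:PR}
 \mathcal M_RP_R=V-\frac F\Pi=V\Bigl(1-\prod_i\bigl(1-\varpi y_i/R\bigr)\Bigr).
\end{equation}

\begin{lemma}\label{lem:lift}
The function $P_R$ is continuous up to the lower wall. There is $n_0$ such that, for $2\le\varrho\le R/8$ and $R'\ge R$,
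\begin{equation*}
 |\mathcal M_RP_{R'}|\le C\varrho^{n_0}/R\qquad\text{on }\{|X|\le\varrho\}.
\end{equation*}
\end{lemma}

\begin{proof}
Each $\sigma^d$ is $y$ times a smooth function. Hence $a_i-1$, $Q^{dd}(x_1,x_2)$ and $\Gamma(y_i,z)$ are smooth multiples of $y_i^2$, $y_1y_2$ and $y_i$, respectively. Also $1/h-1/y$ is a smooth multiple of $y$. It follows that
\begin{equation*}
 \mathcal M_R=\sum_i\Bigl(\partial_{y_i}^2+\frac2{y_i}\partial_{y_i}\Bigr)+2\Delta_z+\mathcal R,
\end{equation*}
where $\mathcal R$ is a second-order operator in the fields $y_i\partial_{y_i}$ and $\nabla_z$. Its principal part is nonnegative and its coefficients are smooth up to the wall.

On $\{|X|\le2\varrho\}$, the attached eddies of size $\ell\ge\varrho$ contribute $O(\varrho^C\ell^{-2})\dd\ell$ to the smooth factors above, to the remaining coefficients of $\cL$, and to their derivatives. So the coefficients of $\mathcal R$ have $C^1$ norm at most $C\varrho^C$. In this region the models for $R$ and $R'$ differ only by attached eddies with $\ell>R/2$ and by $O(1/R)$ in $U'$. Hence their coefficients differ by at most $C\varrho^C/R$.

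Now write $y_i=|\mathbf y_i|$ with $\mathbf y_i\in\R^3$. Then $\partial_{y_i}^2+2y_i^{-1}\partial_{y_i}$ becomes $\Delta_{\mathbf y_i}$, and $y_i\partial_{y_i}$ becomes $\mathbf y_i\cdot\nabla_{\mathbf y_i}$. Thus $\mathcal M_R$ becomes an operator on a ball of $\R^{d+5}$, with Lipschitz coefficients and principal matrix at least $\Id$.

The bounded function $P_R$ solves \eqref{eq:PR} outside two subspaces of codimension three. These have zero capacity and are removable, since the equation can be written in divergence form. By interior regularity \cite[Chapters 6 and 8]{GT}, $P_R$ is $C^2$ in the new variables. Its $C^2$ norm on $\{|X|\le\varrho\}$ is at most $C\varrho^C$. To see this, normalize the principal matrix at a point by a linear map, and apply Schauder's estimate on a ball of radius $\varrho^{-C}$.

The same holds for $P_{R'}$. The lemma follows from \eqref{eq:PR} for $R'$ and the bound on the difference of the coefficients.
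\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\varepsilon<1/(n_0+2)$. Let $R'\ge R$ and $N'=\log R'$, and consider
\begin{equation*}
 v=P_R-\Bigl(1-\frac\gamma N+\frac\gamma{N'}\Bigr)P_{R'}\qquad\text{on }O=\{|X|<R^\varepsilon\}.
\end{equation*}
By Proposition~\ref{prop:key} for $R$ and for $R'$, we have $v=o(1/N)$ on $\{|X|=R^\varepsilon\}$, uniformly in $R'$. In $O$, Lemma~\ref{lem:lift} gives
\begin{equation*}
 |\cL(\Pi v)|\le CR^{n_0\varepsilon-1}\Pi\le CR^{(n_0+2)\varepsilon-1}H_2.
\end{equation*}
Let $T\le\tau$ be the exit time from $O$. It\^o's formula and Proposition~\ref{prop:green} yield
\begin{equation*}
 \Pi|v|\le o(1/N)\,\E_X\Pi(X_T)+CR^{(n_0+2)\varepsilon-1}\cG H_2\le o(1/N)\,\Pi.
\end{equation*}
Thus $v=o(1/N)$ in $O$, uniformly in $R'$.

In particular $P_R$ converges locally uniformly to a bounded continuous function $P$. Letting $R'\to\infty$, we obtain
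\begin{equation}\label{eq:final}
 P_R=(1-\gamma/N)P+o(1/N)
\end{equation}
for $|X|\le R^\varepsilon$. Letting $R\to\infty$ in \eqref{eq:key} proves \eqref{eq:tail}. For the other $X$ in the theorem, $L=\log|X|+O(1)\asymp N$, so \eqref{eq:final} follows from \eqref{eq:key} and \eqref{eq:tail}.

By \eqref{eq:cov}, the left side of \eqref{eq:main} equals $1+(P_R-1)\Pi/(\Theta_1\Theta_2)$. If $r\le R/N^2$, then $\Pi/(\Theta_1\Theta_2)=1+O(N^{-2})$ by \eqref{eq:h}. Otherwise this ratio is bounded, and $P_R-1=o(1/N)$ by \eqref{eq:green}. In both cases the left side of \eqref{eq:main} is $P_R+o(1/N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have $\Theta'(0)=h'(0)=1$, and $P_R$ is continuous at the origin. Hence $\theta/y$ is Cauchy in mean square as $y\downarrow0$, with $\E\mathsf j=1$ and $\E\mathsf j^2=P_R(0)$. This gives the expansion in (i). On the diagonal $P_R\ge1$, so \eqref{eq:final} and $\gamma>0$ force $P>1$ there.

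For fixed $y$ we have $\Theta(y)=\Theta_\infty(y)+O(1/R)$ with $\Theta_\infty(y)>0$, as in the proof of Lemma~\ref{lem:lift}. Thus (ii) holds with $A_y=\Theta_\infty(y)^2(P(y,y,0)-1)$ and $B_y=\gamma\Theta_\infty(y)^2P(y,y,0)$. Finally, (iii) follows from \eqref{eq:main}, \eqref{eq:tail} and $\Theta=k^{-1}\log y+O(1)$.
\end{proof}

\section{The Brownian bridge}\label{sec:bridge}

No higher correlations are needed for Theorem~\ref{thm:bridge}. We show that the variance which remains after observing the velocity for a time $t$ is asymptotically deterministic.

In the next lemma each particle is frozen when it reaches a wall, and $\cG F$ is zero once either has done so.

\begin{lemma}\label{lem:path}
Start the pair from $R^{\alpha_1}e_d$ and $R^{\alpha_2}e_d$, with $0<\alpha_i<1-\varepsilon$. Let $r_0=r(X_0)$, $T=R^{1-\varepsilon}$ and
\begin{equation*}
 \omega(t)=\gamma\Bigl(\frac1{\log(r_0+t)}-\frac1N\Bigr).
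\end{equation*}
Then $N^{-1}\sup_{t\le T}|\cG F(X_t)-\omega(t)\,(\Theta_1\Theta_2)(X_t)|$ is bounded and tends to zero in probability.
\end{lemma}

\begin{proof}
The bound follows from $|\cG F|\le C\Pi/G\le CN$ and $\omega=O(1/N)$. Fix $0<\varepsilon'<\min\alpha_i$. For a deterministic time $t_1\le T$ put $r_1=r_0+t_1$. We claim that, with probability $1-o(1)$,
\begin{equation}\label{eq:path}
 r(X_t)\le N^2r_1\quad\text{for }t\le t_1\wedge\tau,\qquad r(X_t)\ge R^{-\varepsilon'}r_1\quad\text{for }t_1\le t\le T\wedge\tau.
\end{equation}
The first bound follows from $|\cL r|\le CN$ and optional stopping. For $t_1=T$ it shows that $r=o(R)$ up to time $T\wedge\tau$. In particular the pair stays near the lower wall.

For the second bound, note that the mean exit time of one height from $(0,l)$ is at most $l\,h(l)\le ClN$ when $l\le R/4$. Take $l=r_1/N^2$. If $t_1\ge r_0$, then with probability $1-O(1/N)$ the pair is absorbed or has reached $\{r\ge l\}$ before time $t_1$. If $t_1\le r_0$, it starts in that set. By Proposition~\ref{prop:lyap}, there is $c>0$ such that $e^{-cG(X_t)}$ is a supermartingale while $\rho_0\le\rho\le cR$. The probability of descending afterwards to $r=R^{-\varepsilon'}r_1$ is therefore at most $C(N^2R^{-\varepsilon'})^c+o(1)$. This proves \eqref{eq:path}.

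Apply \eqref{eq:path} with $t_1=0$, with $t_1=T$, and with the finitely many $t_1=R^{j\varepsilon'}\le T$. As $\varepsilon'$ is arbitrary,
\begin{equation*}
 \sup_{t\le T\wedge\tau}|\log r(X_t)-\log(r_0+t)|=o(N)\qquad\text{in probability}.
\end{equation*}
For $t<\tau$ the assertion now follows from Proposition~\ref{prop:key} and \eqref{eq:h}. For $\tau\le t\le T$ one particle lies on the lower wall, and both terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
Fix finitely many $\alpha_j\in(0,1)$ and real numbers $c_j$, and let $x_j=R^{\alpha_j}e_d$. Let $\mathcal F_t$ be generated by the velocity on $[-t,0]$. This filtration is generated by countably many Brownian motions, so its martingales are continuous. Put
\begin{equation*}
 M_t^j=\E[\theta(x_j)\mid\mathcal F_t],\qquad M_t=N^{-1/2}\sum_jc_j(M^j_t-M_0^j),
\end{equation*}
\begin{equation*}
 A_t=\langle M\rangle_t,\qquad Z_t=\E[A_\infty-A_t\mid\mathcal F_t].
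\end{equation*}

The solution at time $-t$ is independent of $\mathcal F_t$ and has the law of $\theta$. Hence \eqref{eq:FK} and \eqref{eq:cov} give
\begin{equation*}
 M_t^j=\E^B\bigl[\Theta(y^j_{t\wedge\tau})+\varpi(t\wedge\tau)/R\bigr],\qquad Z_t=\frac1N\sum_{j,l}c_jc_l\,\E^B[\cG F(X_t^{jl})].
\end{equation*}
Here $y^j$ is the height of the characteristic from $x_j$, and $X^{jl}$ is the pair started from $x_j,x_l$ with independent Brownian motions. In particular $0\le Z_t\le C$. By Proposition~\ref{prop:key},
\begin{equation}\label{eq:Z0}
 Z_0\longrightarrow\frac\gamma{k^2}\sum_{j,l}c_jc_l\min(\alpha_j,\alpha_l)\bigl(1-\max(\alpha_j,\alpha_l)\bigr).
\end{equation}

Let $\varepsilon>0$ be small and $T=R^{1-\varepsilon}$. For $t\le T$, conditional independence gives
\begin{equation*}
 \E^B[(\Theta_1\Theta_2)(X_t^{jl})]=(M_t^j+O(1))(M_t^l+O(1)).
\end{equation*}
By Doob's inequality, $\E\sup_t|M_t^j-M_0^j|^2\le CN$, while $M_0^j\asymp N$. Lemma~\ref{lem:path} then shows that on $[0,T]$ the process $Z$ is uniformly close, in probability, to a deterministic function whose value at $T$ is $O(\varepsilon)$. Since $Z$ is bounded,
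\begin{equation*}
 \E\sup_{t\le T}|Z_t-\E Z_t|^2\to0,\qquad\E Z_T\le C\varepsilon+o(1).
\end{equation*}

Now $\E A_\infty^2=2\E\int_0^\infty Z_t\dd A_t\le C$, and $\E A_t=Z_0-\E Z_t$ is continuous in $t$. Splitting the integral at $T$ and using Cauchy--Schwarz, we find
\begin{equation*}
 \E A_\infty^2\le2\int_0^T\E Z_t\dd\E A_t+C\,\E Z_T+o(1)\le Z_0^2+C\varepsilon+o(1).
\end{equation*}
Since $\E A_\infty=Z_0$ and $\varepsilon$ is arbitrary, $A_\infty-Z_0\to0$ in mean square.

By the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY}, $M_\infty$ is a Brownian motion evaluated at time $A_\infty$. It therefore converges in law to a centered Gaussian with the variance in \eqref{eq:Z0}. The Cram\'er--Wold theorem completes the proof.
\end{proof}

\end{document}
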